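\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ha}{\hat{\mathfrak a}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Closed CR manifolds with large semisimple automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

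\begin{abstract}
We prove that a closed CR manifold with Levi form of signature $(p,q)$,
$1\le p\le q$, is locally equivalent to the hyperquadric as soon as its
automorphism group contains a semisimple group of real rank $p$. This was
known for rank $p+1$, and it is false for rank $p-1$. For $p=1$ the theorem
says that a closed Levi-Lorentzian manifold on which a noncompact simple Lie
group acts nontrivially is flat, which answers a question of V. Pecastaing.
The structure is only assumed to be smooth and partially integrable.
\end{abstract}
\maketitle

\section{Introduction}

Our main result is the following criterion for flatness.

\begin{bigtheorem}\label{thmA}
Let $M$ be a closed, connected CR manifold of hypersurface type whose Levi
form is nondegenerate of signature $(p,q)$, $1\le p\le q$. If a connected
semisimple Lie group $G$ of real rank at least $p$ acts locally faithfully
on $M$ by CR automorphisms, then $M$ is flat.
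\end{bigtheorem}

Here \emph{flat} means locally CR equivalent to the hyperquadric of null
lines in $\C^{p+1,q+1}$. Everything is $C^\infty$, and ``CR structure''
includes partially integrable almost CR structures. The bound on the rank
is sharp, even for integrable real-analytic structures: for $p\ge2$ the
group $SU(p-1,q-1)$ acts on a closed nonflat manifold of signature $(p,q)$
(see the end of Section~\ref{background}).

\begin{corollary}\label{cor}
\begin{enumerate}
\item If a closed, connected CR manifold of signature $(1,q)$ is not flat,
then the identity component of its automorphism group contains no
noncompact simple Lie group. In other words, it is amenable.
\item A simply connected semisimple Lie group of real rank at least $p$
acts locally faithfully on some closed, connected CR manifold of signature
$(p,q)$ if and only if its Lie algebra embeds in
$\mathfrak{su}(p+1,q+1)$.
\end{enumerate}
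\end{corollary}

A closed, connected, strictly pseudoconvex manifold with noncompact
automorphism group is the sphere \cite{Webster,Lee,Schoen}. When the Levi
form is indefinite, the results closest to Theorem~\ref{thmA} are the
following two. The first is the CR case of a theorem on parabolic
geometries.

\begin{theorem}[U. Bader, C. Frances, and K. Melnick \cite{BFM}]
A connected semisimple group acting locally faithfully on a closed,
connected CR manifold $M$ of signature $(p,q)$, $p\le q$, has real rank at
most $p+1$. If the rank is $p+1$, then $M$ is a quotient of the
hyperquadric.
\end{theorem}

\begin{theorem}[V. Pecastaing \cite{P2}]
A closed CR manifold of signature $(1,q)$ that admits a Fefferman
fibration and an action of $Sp(1,k)$, $k\ge2$, is flat.
\end{theorem}

In conformal geometry more is known in index one. Pecastaing \cite{P1}
proved that a closed Lorentzian manifold of dimension at least three with
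an essential conformal action of $SL(2,\R)$ is conformally flat. In
\cite[\S1.3]{P2} he left open whether a closed CR manifold of signature
$(1,q)$ must be flat when a noncompact simple group acts on it.
Corollary~\ref{cor}(1) shows that it must.

This is part of the CR Lichnerowicz problem, which asks whether a closed CR
manifold is flat if it has a CR flow preserving no contact form. A
noncompact simple group always contains such a flow, by \eqref{ham} below.
J. Case, S. Curry, and V. Matveev \cite{CCM} found counterexamples whenever
$p\ge2$, and their construction does not reach $p=1$. By
Corollary~\ref{cor}, a counterexample with $p=1$ would have an amenable
identity component. We do not decide whether one exists.

To prove Theorem~\ref{thmA} we may assume that $G$ is simply connected and
has no compact factors. Let $A$ and $N$ be the abelian and nilpotent
factors of an Iwasawa decomposition. The proof has two parts, both under
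these assumptions and those of Theorem~\ref{thmA}.

\begin{bigtheorem}\label{thmB}
If the closure of the orbit $Gx$ contains a point fixed by $AN$ but not by
$G$, then the Cartan curvature vanishes at $x$.
\end{bigtheorem}

\begin{bigtheorem}\label{thmC}
For every $x$ in a dense open subset of $M$, the closure of $Gx$ contains
either a point fixed by $AN$ but not by $G$, or a point with a flat
neighborhood.
\end{bigtheorem}

Theorem~\ref{thmA} follows at once. Let $x$ be as in Theorem~\ref{thmC}.
In the first alternative the curvature vanishes at $x$ by
Theorem~\ref{thmB}. In the second it vanishes because $Gx$ meets the flat
neighborhood. So it vanishes on a dense set, and hence everywhere. Part (1)
of the corollary is the case $p=1$. For part (2), formula \eqref{bracket}
below gives the embedding once $M$ is flat, and the hyperquadric gives the
converse.

The main new step is to regard the curvature as a tensor over the whole of
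$\mathfrak{su}(p+1,q+1)$. Near suitable fixed points, the dynamics of the
solvable isotropy group force this tensor to be invariant under a
semisimple group that \emph{moves} the base point of the model. A
horizontal $2$-form with that property is zero (Lemma~\ref{three}).

Several tools are borrowed. The maps $\iota_b$ below come from \cite{BFM}.
In conformal geometry, their restriction to $\mathfrak{sl}_2$-triples, and
the use of invariant measures and Lyapunov functionals for $A$, appear in
\cite{P1,P2,P3}. Lemma~\ref{bounded} is a variant of Frances's method of
stable holonomy sequences \cite{Frances}. The use of
$\mathfrak{sl}_2$-triples at zeros of higher order follows \cite{CapM}.
Contact Hamiltonians are used to find fixed points of CR flows in
\cite{Lee}.

Section~\ref{background} fixes notation and ends with the example showing
sharpness. Theorem~\ref{thmB} is proved in Section~\ref{local}, and
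Theorem~\ref{thmC} in Section~\ref{fixed}.

\section{Background}\label{background}

Let $V=\C^{p+1,q+1}$, with Hermitian form $\langle\,,\rangle$ linear in the
first variable. Choose bases $e_0,\dots,e_p$ and $f_0,\dots,f_p$ of two
totally isotropic subspaces, with $\langle e_i,f_j\rangle=\delta_{ij}$.
Complete them by an orthonormal basis of their orthogonal complement, which
is definite. We write $|\cdot|$ for the positive Hermitian norm that makes
this basis of $V$ orthonormal, and $\|\cdot\|$ for the operator norm. Then
$\|r^{-1}\|=\|r\|$ for $r\in U(V)$.

Put $\widehat G=PU(V)$ and $\hg=\mathfrak{su}(V)$. Let $P$ be the
stabilizer of the line $[e_0]$, so that $Q=\widehat G/P$ is the
hyperquadric. We represent $\eta\in P$ by the unique element of $U(V)$ that
multiplies $e_0$ by a positive number. In this way $P$ acts on $V$.

Let $\ha\subset\hg$ consist of the operators that multiply each $e_i$ by a
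real number $\eps_i$, multiply $f_i$ by $-\eps_i$, and kill the other basis
vectors. It is a Cartan subspace. Its restricted roots are
$\pm\eps_i\pm\eps_j$ ($i\ne j$), $\pm2\eps_i$, and, if $p<q$, $\pm\eps_i$.
The coefficient of $\eps_0$ defines a grading
$\hg=\hg_{-2}\oplus\dots\oplus\hg_2$. We have
$\fp=\hg_0\oplus\fp_+$ with $\fp_+=\hg_1\oplus\hg_2$, and we set
$\hg_-=\hg_{-2}\oplus\hg_{-1}$. For any null line $\ell=\C v$, the
orthogonal complement of its stabilizer $\fp_\ell$ under the Killing form
is
\begin{equation}\label{nilrad}
\fp_\ell^\perp=\bigl\{\langle\cdot,w\rangle v-\langle\cdot,v\rangle w\ :\
\langle v,w\rangle=0\bigr\}.
\end{equation}
For $\ell=[e_0]$ this is $\fp_+$. The image of a nonzero element of
$\fp_\ell^\perp$ contains $\ell$ and has dimension at most two.

Let $\K=\Lambda^2\hg^*\otimes\hg$. Its $\ha$-weights have the form
$\sum w_i\eps_i$ with integers $|w_i|\le6$. We denote by $\K_+$ the sum of
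the weight spaces with $w_0\ge1$. It is a $P$-submodule.

Now let $M$ be as in Theorem~\ref{thmA}. The action of the simply connected
group $G$ lifts to any double cover, so we may assume that $M$ has a global
contact form $\theta$. There is a canonical principal $P$-bundle
$\pi\colon B\to M$ with a regular normal Cartan connection
$\omega\colon TB\to\hg$, and the action of $G$ lifts to $B$ and preserves
$\omega$. See \cite{ChM} and \cite[\S4.2.4]{CS}. The curvature is a
$G$-invariant function $\kappa\colon B\to\K$ satisfying
\begin{equation}\label{kappa}
\kappa(b\eta)=\eta^{-1}\kappa(b),\qquad \kappa(b)(\fp,\cdot)=0,\qquad
\kappa(b)\in\K_+.
\end{equation}
The structure is flat exactly when $\kappa=0$. We write $\exp_b\xi$ for the
image of $b$ under the time-one flow of the vector field
$\omega^{-1}(\xi)$.

Differentiating $m$ times along such vector fields gives $G$-invariant,
$P$-equivariant functions $D^m\kappa\colon B\to\K\otimes(\hg^*)^{\otimes
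m}$. Let $\cF\subset M$ be the closed invariant set over which they vanish
for all $m\ge0$.

For $X\in\g$ put
$\iota_b(X)=\omega\bigl(\frac{d}{dt}\big|_{0}\exp(tX)b\bigr)$. The linear
map $\iota_b\colon\g\to\hg$ is injective, and
\begin{equation}\label{bracket}
[\iota_bX,\iota_bY]-\iota_b[X,Y]=\kappa(b)(\iota_bX,\iota_bY);
\end{equation}
see \cite[\S2]{BFM}, where the bracket of $\g$ has the opposite sign. The
vector field $X$ vanishes at $y=\pi(b)$ exactly when $\iota_bX\in\fp$. In
that case the right side of \eqref{bracket} is zero, and
$\exp(tX)b=b\exp(t\iota_bX)$. We denote the algebra of such $X$ by $\g_y$.

Fix a compact set $B_0\subset B$ that projects onto $M$. Given $g\in G$ and
$b\in B$, we can write $gb=b'\eta$ with $b'\in B_0$ and $\eta\in P$. Then
\begin{equation}\label{hol}
D^m\kappa(b')=\eta\, D^m\kappa(b),\qquad
\iota_{b'}\circ\Ad g=\Ad\eta\circ\iota_b .
\end{equation}
Points of $B$ can be viewed as frames of the vector bundle
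$\cT=B\times_PV$, and $\eta$ is the matrix of $g$ in the frames $b$ and
$b'$. Since $M$ is compact, $\|\eta\|$ grows at most exponentially when $g$
runs along a one-parameter subgroup.

Define $J(g,x)>0$ by $g^*\theta=J(g,\cdot)\theta$. As $\eta$ acts on
$\hg/(\hg_{-1}\oplus\fp)$ by the factor $|\eta e_0|^{-2}$, we have
\begin{equation}\label{J}
J(g,\pi(b))\asymp|\eta e_0|^{-2},
\end{equation}
with constants independent of $g$. The contact Hamiltonian
$u_X=\theta(X)$ of $X\in\g$ satisfies
\begin{equation}\label{ham}
u_X(gx)=J(g,x)\,u_{\Ad(g^{-1})X}(x).
\end{equation}
A contact vector field vanishes on any open set where its Hamiltonian does.
So for $X\ne0$ the set $\{u_X\ne0\}$ is open and dense.

We use the following standard facts about a real semisimple Lie algebra
with Cartan subspace $\fa$ \cite[Ch.~VI]{Knapp}. Every nonzero vector $E$
in a restricted root space belongs to an $\mathfrak{sl}_2$-triple $(E,H,F)$
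in which $H\in\fa$ is the coroot and $F$ lies in the opposite root space.
In a finite-dimensional module, $\ker E$ lies in the sum of the eigenspaces
of $H$ with eigenvalues $\ge0$, and a vector killed by $E$ and $H$ is
killed by $F$. Hence a weight vector killed by $\fn$ has dominant weight.
If there are no compact ideals, the root spaces generate the algebra, so a
vector killed by $\fa\oplus\fn$ is invariant.

Finally we check that Theorem~\ref{thmA} is sharp, using one of the
manifolds constructed in \cite{CCM}. Let $p\ge2$ and $z'\in\C^{p-1,q-1}$.
The hypersurface
\[
\operatorname{Im}w=z_1\bar z_2+z_2\bar z_1+\langle z',z'\rangle+|z_1|^4
\]
has signature $(p,q)$. It is in Chern--Moser normal form with a nonzero
quartic term, so it is not flat. Remove the origin and divide by
$(z_1,z_2,z',w)\mapsto(2z_1,8z_2,4z',16w)$. The quotient is closed and
nonflat. The group $SU(p-1,q-1)$, which has real rank $p-1$, acts on it
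faithfully through the variable $z'$.

\section{Curvature near a fixed point}\label{local}

In this section we prove Theorem~\ref{thmB}. The lemmas do not use the
assumption on the rank.

\begin{lemma}\label{three}
Let $W$ be a finite-dimensional $\widehat G$-module, let $\ell\in Q$, and
let $T\in\Lambda^2\hg^*\otimes W$ satisfy $T(\fp_\ell,\cdot)=0$. If $T$ is
invariant under a connected subgroup of $\widehat G$ that does not fix
$\ell$, then $T=0$.
\end{lemma}

\begin{proof}
The orbit of $\ell$ contains three distinct lines $\ell_1,\ell_2,\ell_3$,
and $T(\fp_{\ell_j},\cdot)=0$ for each of them. Since $T$ is alternating,
it is enough to show that $\sum\fp_{\ell_j}$ has real codimension at most
one. Equivalently, we show that $\dim_\R\bigcap\fp_{\ell_j}^\perp\le1$.

Let $\nu\ne0$ lie in this intersection. Its image must be the plane
$\Pi=\ell_1+\ell_2$, and $\ell_3\subset\Pi$. So $\nu$ is determined by the
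Hermitian form $i\langle\nu\,\cdot,\cdot\rangle$ on
$V/\Pi^\perp\cong\C^2$. By \eqref{nilrad}, this form vanishes on the three
distinct lines $\ell_j^\perp/\Pi^\perp$. Choose coordinates in which they
are spanned by $(1,0)$, $(0,1)$, and $(1,1)$. The form is then a real
multiple of $\operatorname{Im}(z_1\bar z_2)$.
\end{proof}

For the next four lemmas fix $y\in M$ and a frame $b$ over $y$. For small
$\xi\in\hg_-$ set
\[
T_\xi=e^\xi\,\kappa(\exp_b\xi)\in\K.
\]
Then $T_\xi(\fp_\ell,\cdot)=0$ for $\ell=e^\xi[e_0]$. The points
$\pi(\exp_b\xi)$ fill a neighborhood of $y$, so $M$ is flat near $y$ if
$T_\xi=0$ for all small $\xi$.

\begin{lemma}\label{bounded}
Let $g_k\in G$ and $g_kb=b_k\eta_k$, where $\{b_k\}$ is relatively compact
and
\begin{equation}\label{stable}
\|\eta_k\|\le C\,|\eta_ke_0|.
\end{equation}
Let $\BB\subset\K$ be the subspace of those $T$ for which $\{\eta_kT\}$ is
bounded. Then for all small $\xi\in\hg_-$, the
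$\iota_b(\g_y)$-submodule generated by $T_\xi$ is contained in $\BB$.
\end{lemma}

\begin{proof}
The curve $\eta_ke^{t\xi}e_0/|\eta_ke_0|$, $0\le t\le1$, starts at $e_0$.
By \eqref{stable} it has speed $O(|\xi|)$, uniformly in $k$. The map
$\zeta\mapsto e^\zeta[e_0]$ on $\hg_-$ is a chart of $Q$. So for small
$\xi$ we can write
\[
\eta_ke^{t\xi}=e^{\zeta_k(t)}\eta_k(t),\qquad
\zeta_k(t)\in\hg_-,\quad\eta_k(t)\in P,
\]
with $\zeta_k(0)=0$ and $|\zeta_k'|=O(|\xi|)$.

Consider the curve $\beta_k(t)=g_k\exp_b(t\xi)\,\eta_k(t)^{-1}$ in $B$. It
starts at $b_k$, and
\[
\omega(\beta_k'(t))=\Ad(\eta_k(t))\xi-\eta_k'(t)\eta_k(t)^{-1}
=e^{-\zeta_k(t)}\frac{d}{dt}e^{\zeta_k(t)}.
\]
Thus $\beta_k$ has length $O(|\xi|)$ in the Riemannian metric on $B$
defined by $\omega$ and an inner product on $\hg$. Hence there is
$\delta>0$, depending only on $C$, $b$, and $\{b_k\}$, such that for
$|\xi|<\delta$ all these curves lie in one compact set. Since
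$\kappa(\beta_k(1))=e^{-\zeta_k(1)}\eta_kT_\xi$, we conclude that
$T_\xi\in\BB$.

Now take the $\delta$ belonging to the constant $2C$, and let
$X_1,\dots,X_m\in\g_y$. Replacing $g_k$ by
$g_k\exp(t_1X_1)\cdots\exp(t_mX_m)$ leaves $b_k$ unchanged and replaces
$\eta_k$ by $\eta_kr$, where
$r=\exp(t_1\iota_bX_1)\cdots\exp(t_m\iota_bX_m)$. For small $t_j$ the new
sequence satisfies \eqref{stable} with constant $2C$. Therefore
$rT_\xi\in\BB$ for $|\xi|<\delta$. Differentiating at $t=0$ gives
$(\iota_bX_1)\cdots(\iota_bX_m)T_\xi\in\BB$.
\end{proof}

\begin{lemma}\label{top}
Let $\fs\subset\g$ be a semisimple subalgebra without compact ideals, with
Iwasawa subalgebra $\fa_\fs\oplus\fn_\fs\subset\g_y$. Suppose that
$\rho=\iota_b|_\fs$ is a homomorphism. Suppose also that for some $h$ in
the closed positive chamber of $\fa_\fs$, the vector $e_0$ is an
eigenvector for the largest eigenvalue of $\rho(h)$, and that this
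eigenvalue is positive. Then $M$ is flat near $y$.
\end{lemma}

\begin{proof}
Take $g_k=\exp(kh)$, $b_k=b$, and $\eta_k=\exp(k\rho(h))$. The operator
$\rho(h)$ is diagonalizable with real eigenvalues, so \eqref{stable} holds.
The space $\BB$ is the sum of the $\fa_\fs$-weight spaces of $\K$ whose
weights satisfy $w(h)\le0$.

Let $\fs_1$ be the sum of the simple ideals of $\fs$ in which $h$ has a
nonzero component. In an irreducible root system, a nonzero dominant weight
is positive on every nonzero element of the closed positive chamber. So a
dominant weight with $w(h)\le0$ vanishes on $\fa_\fs\cap\fs_1$. Applying
this to weight components, we see that every vector of $\BB$ killed by
$\fn_\fs$ is killed by $\fs_1$.

Write $\K=\K^{\fs_1}\oplus\K'$ as a sum of $\fs$-modules, and let $T'$ be
the $\K'$-component of $T_\xi$. By Lemma~\ref{bounded}, for small $\xi$ the
$\fn_\fs$-module generated by $T'$ lies in $\BB\cap\K'$. If it were
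nonzero, Engel's theorem would give a nonzero vector in it killed by
$\fn_\fs$, hence by $\fs_1$. There is no such vector in $\K'$. So $T'=0$,
and $T_\xi$ is $\rho(\fs_1)$-invariant.

The algebra $\fs_1$ is perfect and contains $h$, and $\rho(h)e_0\ne0$.
Hence $\rho(\fs_1)$ does not fix $[e_0]$. It therefore does not fix
$e^\xi[e_0]$ for small $\xi$, and Lemma~\ref{three} gives $T_\xi=0$.
\end{proof}

\begin{lemma}\label{higher}
If $(E,H,F)$ is an $\mathfrak{sl}_2$-triple in $\g$ and
$\iota_bE\in\fp_+$, then $M$ is flat near $y$.
\end{lemma}

\begin{proof}
Put $\nu=\iota_bE$ and $\tau=\iota_bH$. By \eqref{bracket},
$[\tau,\nu]=2\nu$ and $\tau=[\nu,\iota_bF]\in[\nu,\hg]$. By Morozov's lemma
\cite[Ch.~III, \S11]{Jacobson}, these two conditions imply that $\nu$ and
$\tau$ are the first two members of an $\mathfrak{sl}_2$-triple in $\hg$.

Let $m$ be the largest integer with $\nu^m\ne0$ on $V$. Then $m$ is the
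largest eigenvalue of $\tau$, and $\nu^mV$ is its eigenspace. In the
notation of \eqref{nilrad}, with $v=e_0$, we have
$\nu^2=-\langle w,w\rangle\langle\cdot,e_0\rangle e_0$. So $m$ is $1$ or
$2$, and in both cases $e_0\in\nu^mV$. Thus $\tau e_0=me_0$, and
$H\in\g_y$. By \eqref{bracket}, $\iota_b$ is now a homomorphism on the span
of $E,H,F$. Lemma~\ref{top} applies with $h=H$.
\end{proof}

\begin{lemma}\label{formal}
If $y$ is fixed by $AN$ but not by $G$, then $y\in\cF$.
\end{lemma}

\begin{proof}
Some vector $F$ in a negative root space does not vanish at $y$. Complete
it to a triple with $E\in\fn$ and $H\in\fa$. By \eqref{bracket}, $\iota_b$
is a homomorphism on this copy of $\mathfrak{sl}_2$. The tensor
$D^m\kappa(b)$ is killed by $\iota_bE$ and $\iota_bH$, because $E$ and $H$
vanish at $y$. It is therefore killed by $\iota_bF$, which does not fix
$[e_0]$. As a $2$-form with values in $\hg\otimes(\hg^*)^{\otimes m}$, it
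vanishes when one argument lies in $\fp$. So it is zero by
Lemma~\ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\cO$ be the closure of $Gx$, and let $y\in\cO$ be fixed by $AN$ but
not by $G$. Suppose that the curvature does not vanish at $x$. Then $Gx$ is
disjoint from $\cF$, and no point of $\cO$ has a flat neighborhood.

Over $\cF$ the maps $\iota_b$ are homomorphisms, by \eqref{bracket}. They
integrate to representations $\rho_b\colon G\to SU(V)$. By
Lemma~\ref{formal} this applies to a frame $b$ over $y$. There $\fn$ kills
$e_0$, since it acts nilpotently and preserves $[e_0]$. So $e_0$ is an
$\fa$-weight vector of dominant weight $\lambda$. Moreover $\lambda\ne0$,
since $y$ is not fixed by $G$.

The weight spaces $V_w$ and $V_{w'}$ of $\rho_b$ are orthogonal unless
$w+w'=0$. Hence the nonzero weights come in pairs $\pm w$, and there are at
most $p+1$ pairs, counted with multiplicity. They span $\fa^*$, because
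$\iota_b$ is injective. Let $\Delta$ be their convex hull. It is invariant
under the Weyl group and has $0$ in its interior.

\smallskip\noindent\emph{Step 1: $\lambda$ is not on the boundary of
$\Delta$.} Otherwise there is $h\in\fa$ with
$\lambda(h)=\max_{w\in\Delta}w(h)>0$. Replace $h$ by its dominant Weyl
conjugate. This does not change the maximum, and it does not decrease
$\lambda(h)$, since $\lambda$ is dominant. Lemma~\ref{top} now gives a flat
neighborhood of $y$, a contradiction.

So $\lambda$ is an interior point. The polytope $\Delta$ has at least
$\dim\fa\ge p$ pairs of opposite vertices, and $\pm\lambda$ is a further
pair of weights. It follows that the vertices are $\pm w_1,\dots,\pm w_p$,
where the $w_i$ form a basis of $\fa^*$. The only other nonzero weights are
$\pm\lambda$, all nonzero weights have multiplicity one, and the form
$\langle\,,\rangle$ is definite on the zero weight space.

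The Weyl group permutes the vertices, so it preserves $\{\pm\lambda\}$. The
elements of any Weyl orbit add up to zero. Since the $w_i$ are independent,
every nonzero weight $w$ is therefore conjugate to $-w$. Choose $g_w$ in
the normalizer of $\fa$ in $G$ that takes $w$ to $-w$.

\smallskip\noindent\emph{Step 2: an orbit leaving $y$.} Choose $h\in\fa$
with $\lambda(h)>0$ on which $0$, $\pm\lambda$, and the $\pm w_i$ take
distinct values. Put $a_t=\exp(th)$. The linearization of this flow at $y$
is the action of $\iota_bh$ on $T_{[e_0]}Q$. Its eigenvalues are among the
numbers $w(h)-\lambda(h)$ with $w\ne\lambda$, because $\lambda$ has
multiplicity one. So $y$ is a hyperbolic fixed point.

Its stable and unstable manifolds lie in $\cF$. Indeed, if $a_tz\to y$ as
$t\to+\infty$ or as $t\to-\infty$, the convergence is exponential. Take
$b'$ over $z$ and write $a_tb'=b_t\eta_t$ with $b_t\in B_0$. The function
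$D^m\kappa$ vanishes to infinite order along the fiber over $y$, so
$D^m\kappa(b_t)$ decays faster than any exponential. On the other hand
$\|\eta_t^{-1}\|$ grows at most exponentially. By \eqref{hol},
$D^m\kappa(b')=0$.

Take a small closed ball $D$ about $y$ such that every half-orbit contained
in $D$ converges to $y$. Take $x_j\in Gx$ with $x_j\to y$. As
$x_j\notin\cF$, the forward orbit of $x_j$ leaves $D$, and the times at
which these orbits first reach $\partial D$ tend to infinity. Let
$z\in\partial D$ be an accumulation point of the points where they do so.
Then $z\in\cO$ and $a_tz\to y$ as $t\to-\infty$. The closure $Y$ of
$\{a_tz:t\in\R\}$ is contained in $\cO\cap\cF$.

\smallskip\noindent\emph{Step 3: the forward limit of this orbit.} For
$h'\in\fa$, the characteristic polynomial of $\iota_{b'}h'$ is a continuous
$A$-invariant function of $\pi(b')$, by \eqref{hol}. So all the
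representations $\rho_{b'}$ with $\pi(b')\in Y$ have the same weights and
multiplicities, and their weight decompositions $v=\sum v_w$ vary
continuously. By Step 1 the formula
\[
|v|_{b'}^2=|\langle v_0,v_0\rangle|
+\sum_{w\ne0}|\langle\rho_{b'}(g_w)v_w,v_w\rangle|
\]
defines a norm on $V$ that depends continuously on $b'$.

Fix $b'$ over $z$, write $a_tb'=b_t\eta_t$ with $b_t\in B_0$, and put
$c_t=\eta_t\rho_{b'}(a_t)^{-1}\in U(V)$. By \eqref{hol}, $c_t$ intertwines
$\rho_{b'}$ and $\rho_{b_t}$. It therefore carries the weight decomposition
and the norm at $b'$ to those at $b_t$. Let $m_w=|(e_0)_w|_{b'}$. The
vector $c_t\rho_{b'}(a_t)e_0=\eta_te_0$ is a multiple of $e_0$. So the
weight components of $e_0$ at $b_t$ have norms proportional to
\[
m_w\,e^{tw(h)}.
\]

As $t\to-\infty$, the frames $b_t$ accumulate over $y$, where $e_0$ has
weight $\lambda$. Thus $\lambda$ minimizes $w(h)$ among the weights with
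$m_w\ne0$. There is more than one such weight, because $z$ is not fixed by
$a_t$. Let $w_+$ be the one that maximizes $w(h)$. Then
$w_+(h)>\lambda(h)>0$, so $w_+$ is a vertex of $\Delta$. Let $b_+$ be an
accumulation point of $b_t$ as $t\to+\infty$. At $b_+$ the vector $e_0$ has
weight $w_+$.

Choose a new system of positive roots for which $w_+$ is dominant, and let
$N'$ be the corresponding nilpotent group. If $\alpha$ is positive, then
$w_++\alpha$ is not a weight. For otherwise the vertex $w_+$ would lie
strictly between $w_++\alpha$ and its reflection in $\alpha$. Hence
$\rho_{b_+}(N')$ fixes $e_0$. So $\pi(b_+)\in\cO$ is fixed by $AN'$, and
its weight lies on the boundary of $\Delta$. The argument of Step 1 gives a
flat neighborhood of $\pi(b_+)$, which is a contradiction.
\end{proof}

\section{Finding a fixed point}\label{fixed}

We now prove Theorem~\ref{thmC}. Fix $h_*$ in the open positive chamber of
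$\fa$ and put $a_t=\exp(th_*)$. Fix also a positive root $\beta$ and a
nonzero $F_*\in\g_{-\beta}$. The dense open set in the theorem is
$\{u_{F_*}\ne0\}$. Let $x$ belong to it, and let $\cO$ be the closure of
$Gx$. Set
\[
\varphi=\frac{d}{dt}\Big|_{t=0}\log J(a_t,\cdot),
\qquad\text{so that}\qquad
\log J(a_R,z)=\int_0^R\varphi(a_tz)\,dt.
\]

\begin{lemma}\label{measure}
There is an $AN$-invariant probability measure $\mu$ on $\cO$ with
$\int\varphi\,d\mu<0$. For any such measure, $\mu$-almost every fixed point
of $A$ is fixed by $N$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $U$ of the identity in $N$ such that
$u_{F_*}$ has no zero on $Ux$. Normalize Haar measure so that $U$ has
measure one. By \eqref{ham},
\[
u_{F_*}(a_Rnx)=J(a_R,nx)\,e^{R\beta(h_*)}\,u_{F_*}(nx).
\]
The left side is bounded, so $\log J(a_R,nx)\le C-R\beta(h_*)$ for
$n\in U$. Let $\mu_0$ be a weak limit, as $R\to\infty$, of the measures
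\[
\frac1R\int_0^R\!\!\int_U\delta_{a_tnx}\,dn\,dt .
\]
It is $a_t$-invariant, and $\int\varphi\,d\mu_0\le-\beta(h_*)$. It is also
$N$-invariant. Indeed, for $n_0\in N$ we have $n_0a_t=a_tn_t$, where
$n_t=a_{-t}n_0a_t$ tends to the identity, so the Haar measure of
$n_tU\mathbin{\triangle}U$ tends to zero.

The probability measures on $\cO$ with these three properties form a
nonempty compact convex set. This set is preserved by $A$. For $A$
normalizes $N$ and commutes with $a_t$, and for $a\in A$ the function
$\varphi\circ a-\varphi$ is the derivative of $\log J(a,\cdot)$ along the
flow $a_t$. The Markov--Kakutani theorem gives an $A$-invariant element
$\mu$ of the set.

Now let $n\in N$. By Poincar\'e recurrence and $N$-invariance, the point
$ny$ is recurrent under $a_{-t}$ for almost every $y$. If $y$ is fixed by
$A$, then $a_{-t}ny=(a_{-t}na_t)y\to y$, so recurrence forces $ny=y$. It
remains to let $n$ run through a countable dense subset of $N$.
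\end{proof}

We apply the higher-rank Oseledets theorem \cite[Theorem 2.4]{BRW} to the
action on $\cT$ of a lattice in $A$, and to the ergodic components of
$\mu$. The cocycle is bounded, since $M$ is compact. For almost every $y$
the theorem gives distinct functionals $\chi\in\fa^*$ and a splitting
$\cT_y=\bigoplus\cT_\chi$ such that
\begin{equation}\label{osel}
\log|\exp(h)v|=\chi(h)+o(|h|)\quad\text{as }|h|\to\infty,
\qquad 0\ne v\in\cT_\chi .
\end{equation}
Here $|\cdot|$ is any continuous norm on $\cT$. The estimate passes from
the lattice to all of $\fa$ by compactness.

The exponential growth rate of an arbitrary vector under $\exp(th)$, as
$t\to+\infty$, is the maximum of $\chi(h)$ over its nonzero components.
This is linear in $h$ only if there is a single component. In particular
the $\cT_\chi$ are complex subspaces. We also apply the theorem to the
invariant line bundle $B\times_P\C e_0$, and conclude that for almost every
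$y$ its fiber lies in one summand $\cT_{\chi_0}$. Call $y$ \emph{regular}
if it has all these properties.

\begin{lemma}\label{moving}
Let $y$ be a regular point with $\chi_0\ne0$. If $y$ is not fixed by $A$,
then $M$ is flat near $y$.
\end{lemma}

\begin{proof}
The Hermitian form on $\cT$ is invariant, so \eqref{osel} shows that
$\cT_\chi\perp\cT_{\chi'}$ unless $\chi+\chi'=0$. Choose dual bases in each
pair $\cT_{\pm\chi}$ with $\chi\ne0$, beginning with a vector of the
distinguished line, and choose a Witt basis of $\cT_0$. This gives a frame
$b$ over $y$ in which each basis vector of $V$ lies in some $\cT_\chi$. We
use $b$ to identify $\cT_y$ with $V$. Let $L(h)$ be the operator that acts
on $\cT_\chi$ by $\chi(h)$. Then $L\colon\fa\to\ha$ is linear and
$\eps_0\circ L=\chi_0$.

For $h\in\fa$ write $\exp(th)b=b_t\eta_t$ with $b_t\in B_0$. By
\eqref{osel}, the operator $\eta_te^{-tL(h)}\in U(V)$ has norm at most
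$e^{o(t)}$, and so does its inverse. Consequently:
\begin{itemize}
\item[($*$)] for a nonzero $T$ in $\hg$ or in $\K$, the exponential growth
rate of $\eta_tT$ as $t\to+\infty$ is the maximum of $w(L(h))$ over the
$\ha$-weights $w$ that occur in $T$.
\end{itemize}

Let $X\in\g_\alpha$, where $\alpha$ is a restricted root or zero. By
\eqref{hol}, $\Ad(\eta_t)\iota_bX=e^{t\alpha(h)}\iota_{b_t}X$. If $X\ne0$,
then $\iota_{b_t}X$ is bounded and bounded away from zero. Comparing with
($*$) for $h$ and for $-h$ gives
\begin{equation}\label{weights}
[L(h),\iota_bX]=\alpha(h)\,\iota_bX .
\end{equation}
The roots span $\fa^*$, so $L$ is injective.

\smallskip\noindent\emph{Step 1: the image of $L$.} Choose $X_0\in\fa$ that
does not vanish at $y$. By \eqref{weights}, $\iota_bX_0$ commutes with
$L(\fa)$. So $v=(\iota_bX_0)e_0$ lies in $\cT_{\chi_0}$, and it is not a
multiple of $e_0$. Thus $\dim\cT_{\chi_0}\ge2$, and we may number the basis
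so that $e_1\in\cT_{\chi_0}$. Then $L(\fa)$ lies in the $p$-dimensional
space $\{\eps_0=\eps_1\}$. Since $\dim\fa\ge p$,
\[
L(\fa)=\{\eps_0=\eps_1\},\qquad
\cT_{\chi_0}=\C e_0\oplus\C e_1=\C e_0\oplus\C v .
\]

Suppose that $h\in\fa$ satisfies
\begin{equation}\label{cone}
\eps_0(L(h))=\eps_1(L(h))=1,\qquad |\eps_i(L(h))|<1\quad(2\le i\le p).
\end{equation}
By \eqref{hol}, $\eta_tv=(\iota_{b_t}X_0)\eta_te_0$, so
$|\eta_tv|\le C|\eta_te_0|$. All basis vectors other than $e_0$ and $e_1$
grow at a strictly smaller exponential rate than $e_0$. Hence the sequence
$g_k=\exp(kh)$ satisfies \eqref{stable}.

\smallskip\noindent\emph{Step 2: a nilpotent element of the isotropy.} Let
$h_0$ satisfy \eqref{cone} with $\eps_i(L(h_0))=0$ for $i\ge2$. Choose a
root $\alpha$ of $\g$ with $\alpha(h_0)>0$ and a nonzero $E\in\g_\alpha$.
Put $\nu=\iota_bE$. By \eqref{weights}, $\nu$ is nilpotent and lies in the
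sum of the root spaces of $\hg$ whose roots satisfy $\gamma\circ L=\alpha$.

These roots are positive on $L(h_0)$. No such root has a negative
coefficient of $\eps_0$, so $\nu\in\fp$ and $E\in\g_y$. The roots positive
on $L(h_0)$ that do not involve $\eps_0$ are among
\[
\eps_1,\qquad 2\eps_1,\qquad \eps_1\pm\eps_i\quad(2\le i\le p),
\]
and they have distinct restrictions to $L(\fa)$. Therefore
$\nu=\nu_0+\nu_+$, where $\nu_+\in\fp_+$ and $\nu_0\in\hg_0$ lies in the
root space of a single root $\gamma$ from this list. If $\nu_0=0$, then
Lemma~\ref{higher} finishes the proof.

\smallskip\noindent\emph{Step 3: the case $\nu_0\ne0$.} Up to a positive
factor, $\gamma=\eps_1+\sigma\eps_i$ with $\sigma\in\{0,1,-1\}$. When
$\sigma=0$, the terms involving $i$ are to be omitted. Choose $h$ as in
\eqref{cone} with $\eps_i(L(h))=\frac9{10}\sigma$ and with
$\eps_j(L(h))=0$ for the other $j\ge2$. Let $\K_h$ be the sum of the weight
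spaces of $\K$ with $w(L(h))\le0$. Every weight of $\K_+\cap\K_h$ satisfies
\[
w_1+\sigma w_i\le-w_0+\tfrac1{10}|w_i|\le-1+\tfrac6{10}<0 .
\]
So it is negative on the coroot of $\gamma$. It follows that $\nu_0$ kills
no nonzero vector of $\K_+\cap\K_h$.

By Step 1 we can apply Lemma~\ref{bounded} to $g_k=\exp(kh)$, and
$\BB\subset\K_h$ by ($*$). Thus $\nu^mT_\xi\in\K_h$ for all $m\ge0$ and all
small $\xi$.

Suppose that $y$ has no flat neighborhood. Then there are $\xi_j\to0$ with
$T_{\xi_j}\ne0$. After passing to a subsequence, $T_{\xi_j}/|T_{\xi_j}|$
converges to some $T\ne0$. We have $T\in\K_+$, by \eqref{kappa} and because
$e^{\xi_j}\to1$. Since $\nu$ preserves $\K_+$, all the vectors $\nu^mT$ lie
in $\K_+\cap\K_h$. Let $T'$ be the last nonzero one, so that $\nu T'=0$.

Decompose $T'$ according to the value of $w_0$, and let $T''$ be the
nonzero component with the smallest value. It lies in $\K_+\cap\K_h$. As
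$\nu_0$ preserves $w_0$ and $\nu_+$ raises it, $\nu_0T''=0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mu$ be as in Lemma~\ref{measure}. By the Birkhoff ergodic theorem,
\[
\lim_{R\to\infty}\frac1R\log J(a_R,y)<0
\]
on a set of positive measure. Choose a regular point $y\in\cO$ in this set,
outside the null set of points that are fixed by $A$ but not by $N$. By
\eqref{J} the limit equals $-2\chi_0(h_*)$, so $\chi_0\ne0$.

If $y$ is not fixed by $A$, it has a flat neighborhood by
Lemma~\ref{moving}. If $y$ is fixed by $A$, then it is fixed by $AN$. It is
not fixed by $G$, for otherwise $g\mapsto J(g,y)$ would be a nontrivial
character of a connected semisimple group. This proves Theorem~\ref{thmC},
and with it Theorem~\ref{thmA}.
\end{proof}

\end{document}
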